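\documentclass[a4paper,twoside]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\renewcommand{\phi}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\ka}{\kappa}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Cp}{C_p}
\newcommand{\Np}{N^{1,p}}
\newcommand{\Nploc}{N^{1,p}_{\rm loc}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\setm}{\setminus}
\newcommand{\bdy}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title{Relatively closed removable singularities for bounded
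$p$-(super)harmonic and quasi(super)harmonic functions on metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small {\bf Abstract}.
We characterize the relatively closed sets that are removable for bounded
$p$-harmonic functions on proper connected metric spaces with a locally
doubling measure and a local $p$-Poincar\'e inequality. Such
characterizations were known on weighted $\R^n$ and for compact sets.
A removable set has, up to capacity zero, a locally finite boundary, and
removability amounts to matching values and fluxes there. If each
component of the interior of the set has only one boundary point, the
matching condition is an inequality between two capacities. In spaces
without local cut points, the Euclidean dichotomy between zero capacity and
the Liouville theorem persists, also for quasiharmonic functions.
We also construct a point which is removable for bounded $p$-harmonic
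functions but not for bounded $Q$-quasiharmonic functions for any $Q>1$,
answering a question of Bj\"orn and Bj\"orn. For bounded
(quasi)superharmonic functions, only the sets of capacity zero are removable.}

\medskip
\noindent{\small \emph{Key words and phrases}: capacity, flux, Liouville
theorem, local cut point, metric space, $p$-harmonic function,
quasiharmonic function, removable singularity, superharmonic function.}

\medskip
\noindent{\small Mathematics Subject Classification (2020):
Primary: 31E05. Secondary: 30L99, 31C45, 35J92.}

\section{Introduction}

Let $1<p<\infty$, and let $X$ be a proper connected metric space with a
locally doubling measure $\mu$ supporting a local $p$-Poincar\'e inequality.
Let $\Om\subset X$ be open, and let $E\subset\Om$ be a relatively closed set
containing no component of $\Om$. We call $E$ \emph{removable} for a class of
functions if each function of that class on $\Om\setm E$ extends to a
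function of the same class on $\Om$. The basic result is the following,
where $\Cp$ is the Sobolev capacity and $Q=1$ corresponds to $p$-harmonic
and superharmonic functions.

\begin{thm}\label{thm-zero}
If $\Cp(E)=0$, then $E$ is removable for bounded $Q$-quasiharmonic functions,
and for $Q$-quasisuperharmonic functions that are bounded, or bounded from below.
\end{thm}

In this form it is due to Bj\"orn~\cite[Theorems~6.2 and~6.3]{AB06}.
Earlier versions are in Serrin~\cite{Serrin},
Heinonen--Kilpel\"ainen--Martio~\cite{HKM} and
Bj\"orn--Bj\"orn--Shanmugalingam~\cite{BBS}.

Which sets of positive capacity are removable? On $\R^n$, $n\ge2$, with a
$p$-admissible weight, Bj\"orn~\cite[Theorem~1.3]{AB21} showed that they are
those whose capacity sits at one point, provided that the space is
$p$-parabolic and $\Cp(\R^n\setm\Om)=0$. The answer is the same for
$\mathcal{A}$-harmonic and quasiharmonic functions. On $\R$ he found a quite
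different condition, comparing lengths of intervals \cite[Theorem~1.4]{AB21}.
Recently, Bj\"orn--Bj\"orn~\cite[Theorem~1.3]{BB26} settled the case of
\emph{compact} $E$ in metric spaces: such a set is removable exactly when the
Liouville theorem holds in $\Om\setm E$. They showed by examples that this
fails for noncompact sets. They also left open whether the limit condition in
their characterization, and thus removability, depends on $Q$.

Here we treat arbitrary relatively closed sets. Put
\begin{gather*}
 E^*=\{x\in E:\Cp(E\cap B(x,r))>0\text{ for all }r>0\},\\
 G=\Om\setm E^*,\qquad D=\interior E=\interior E^*,\qquad
 S=E^*\setm D=\Om\cap\bdy G .
\end{gather*}
Then $\Om$ is the disjoint union of $G$, $S$ and $D$. Since
$\Cp(E\setm E^*)=0$, Theorem~\ref{thm-zero} identifies the bounded
$Q$-quasiharmonic functions on $\Om\setm E$ with those on $G$.

Let $\TT$ be the set of bounded functions in $\Np(X)$ with compact support
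in $\Om$. Suppose that $S$ is \emph{locally finite}, i.e.\ has no accumulation
point in $\Om$. For $A\in\{G,D\}$, let $\HH(A)$ consist of the bounded
continuous functions on $A\cup S$ which are $p$-harmonic in $A$. We say that
$F:S\to\R$ is a \emph{flux} of $u\in\HH(A)$ if
\begin{equation}\label{eq-flux}
 I_A(u,\phi):=\int_{A\cap\{\phi\ne0\}}(g_{u+\phi}^p-g_u^p)\,d\mu
 \ge p\sum_{s\in S}F(s)\phi(s)\quad\text{for all }\phi\in\TT .
\end{equation}
The integral is finite and fluxes always exist, see Section~\ref{sect-flux}.
On an interval, $F=|\bdy_nu|^{p-2}\bdy_nu$, where $\bdy_n$ is the outer derivative.

\begin{thm}\label{thm-main}
The set $E$ is removable for bounded $p$-harmonic functions if and only if
the following three conditions hold\/\textup:
\begin{enumerate}
\item\label{m-a} $S$ is locally finite\/\textup;
\item\label{m-b} every bounded $p$-harmonic function in $G$ has a limit at
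each point of $S$\textup;
\item\label{m-c} for each $u\in\HH(G)$ there are $v\in\HH(D)$ and a flux $F$ of
$u$ such that $v=u$ on $S$ and $-F$ is a flux of $v$.
\end{enumerate}
\end{thm}

Condition (\ref{m-c}) can often be made explicit. Call $\z\in\TT$
\emph{admissible for} $s\in S$ if $0\le\z\le1$, $\z(s)=1$ and $\z=0$ on
$S\setm\{s\}$. The capacities of $s$ seen from the two sides are
\[
 \ka_A(s)=\inf\biggl\{\int_Ag_\z^p\,d\mu:\z\text{ is admissible for }s\biggr\},
 \qquad A\in\{G,D\}.
\]

\begin{thm}\label{thm-cap}
Assume that no component of $D$ has more than one boundary point in $\Om$.
Then $E$ is removable for bounded $p$-harmonic functions if and only if
\textup{(\ref{m-a})} and \textup{(\ref{m-b})} in Theorem~\ref{thm-main} hold
and there is a constant $C$ such that
\begin{equation}\label{eq-cap}
 \ka_G(s)\le C\ka_D(s)\quad\text{for all }s\in S .
\end{equation}
Without any assumption on $D$, these three conditions hold whenever every
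bounded $p$-harmonic function in $G$ has a bounded quasiharmonic extension to $\Om$.
\end{thm}

This puts the two Euclidean criteria on a common footing. On $(\R,w\,dx)$,
let $d\nu=w^{1/(1-p)}\,dx$, and let $I$ be a component of $\Om$ with
$I\setm E$ connected. If $s\in S\cap I$ lies in a nondegenerate component $E_s$ of $E$,
then $\ka_G(s)=\nu(I\setm E)^{1-p}$ and $\ka_D(s)=\nu(E_s)^{1-p}$. So
\eqref{eq-cap} says that $\nu(I)\le C'\nu(I\setm E)$, as in
\cite[Section~4]{AB21}. In higher dimensions $D$ has to be empty, and
\eqref{eq-cap} forces $\ka_G=0$. This leads to the next result.
A point $x$ is a \emph{local cut point} if $W\setm\{x\}$ is disconnected for
some connected open $W\ni x$.

\begin{thm}\label{thm-Liou}
Let $Q\ge1$ and $\Cp(E)>0$. Assume that $\Om$ contains no local cut point,
or that $\interior E\Subset\Om$. Then the following are equivalent\/\textup:
\begin{enumerate}
\item\label{l-a} $E$ is removable for bounded $Q$-quasiharmonic functions\/\textup;
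\item\label{l-b} every bounded $Q$-quasiharmonic function in $G$ has a
quasiharmonic extension to $\Om$\textup;
\item\label{l-c} every bounded $Q$-quasiharmonic function in $G$ is constant\/\textup;
\item\label{l-d} $X$ is $p$-parabolic, $\Cp(X\setm\Om)=0$, $S$ is a singleton
$\{s\}$, and every bounded $Q$-quasiharmonic function in $G$ has a limit at $s$.
\end{enumerate}
\end{thm}

Bounded spaces count as $p$-parabolic. For compact $E$ this is
\cite[Theorem~1.3]{BB26}, and the Liouville theorem in general open sets is
characterized in \cite[Theorem~1.10]{BB26}. The new point is that
(\ref{l-b}) implies (\ref{l-d}) for noncompact sets.

\begin{cor}\label{cor-mfld}
Let $X$ be a Riemannian manifold of dimension at least $2$, such that $X$ and
$\mu$ satisfy the assumptions above, and let $Q\ge1$. Then $E$ is removable
for bounded $Q$-quasiharmonic functions if and only if either $\Cp(E)=0$, or
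$X$ is $p$-parabolic and $\Cp(E\setm\{s\})=\Cp(X\setm\Om)=0$ for some $s\in E$.
\end{cor}

In view of \cite{AB21}, one would hope for a criterion in all spaces which
involves only topology and the size of capacities, and which is the same for
every $Q$. No such criterion exists, even for a single point.

\begin{thm}\label{thm-ex}
There are a compact geodesic space $X$, an Ahlfors $1$-regular measure $\mu$
on $X$ supporting a $1$-Poincar\'e inequality, and $x_0\in X$, such that the
following hold with $\Om=X$, for all $p>1$ and $Q>1$\textup:
\begin{enumerate}
\item $\{x_0\}$ is removable for bounded $p$-harmonic functions\/\textup;
\item $\{x_0\}$ is not removable for bounded $Q$-quasiharmonic functions\/\textup;
\item $\{x_0\}$ is not removable for bounded $p$-harmonic functions with
respect to some measure $\mu'$ satisfying $\mu/Q\le\mu'\le\mu$.
\end{enumerate}
\end{thm}

Hence the limit condition in Theorem~\ref{thm-Liou} depends on $Q$, which
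answers the question in \cite{BB26}. Example~\ref{ex-cycle} shows that the flux
condition is just as unstable, and that the assumption on $D$ in
Theorem~\ref{thm-cap} cannot be dropped. This is why Theorem~\ref{thm-main}
contains analytic conditions. For $Q>1$, outside the setting of
Theorem~\ref{thm-Liou}, we obtain only necessary conditions.
Example~\ref{ex-line} shows that they do not suffice for extension with the same $Q$.

For superharmonic functions there are no exceptional sets at all.

\begin{thm}\label{thm-super}
If $\Cp(E)>0$, then some bounded superharmonic function in $\Om\setm E$ has no
quasisuperharmonic extension to $\Om$. Consequently, for every $Q\ge1$, the
set $E$ is removable for $Q$-quasisuperharmonic functions that are bounded\/
\textup(or bounded from below\/\textup) if and only if $\Cp(E)=0$.
\end{thm}

This was proved on weighted $\R^n$, $n\ge2$, in \cite[Theorem~1.5]{AB21}, and
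on metric spaces under additional assumptions on $E$ and $\Om$ in \cite{BBS}
and~\cite{AB06}. Our proof is different, being based on energy.

\section{Notation and preliminaries}\label{sect-prelim}

\emph{The assumptions on $p$, $X$, $\mu$, $\Om$ and $E$ from the first
paragraph of the introduction are in force throughout. The space $X$ has more
than one point, and $\mu$ is a complete Borel measure which is positive and
finite on balls.}

\medskip

We use the notation of Bj\"orn--Bj\"orn~\cite{BBbook}. Functions in the
Newtonian space $\Np(X)$ are defined everywhere, $g_u$ is the minimal $p$-weak
upper gradient of $u$, and $\Np_0(V)$ consists of the functions in $\Np(X)$
vanishing outside $V$. A continuous $u\in\Nploc(V)$ is
\emph{$Q$-quasiharmonic} in the open set $V$ if
\begin{equation}\label{eq-qmin}
 \int_{\phi\ne0}g_u^p\,d\mu\le Q\int_{\phi\ne0}g_{u+\phi}^p\,d\mu
 \quad\text{for all }\phi\in\Np_0(V).
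\end{equation}
It suffices to test with bounded, compactly supported $\phi$. A function in
$\Nploc(V)$ satisfying \eqref{eq-qmin} with $Q=1$ for $\phi\ge0$ is a
\emph{superminimizer}. Continuous superminimizers are superharmonic, and the
minimum of two superminimizers is a superminimizer. About quasisuperharmonic
functions $U$ in $\Om$ we need only that $\min\{U,1\}\in\Nploc(\Om)$, see
\cite{KM} and \cite{AB06}.

The space $X$ is \emph{$p$-parabolic} if for each compact $K$ there are
compactly supported $\psi\in\Np(X)$, with $\psi=1$ on $K$ and
$\int_Xg_\psi^p\,d\mu$ arbitrarily small. We write $J(t)=|t|^{p-2}t$.

The following facts can be found in \cite{BBbook} and \cite{KS}. They, and
Theorem~\ref{thm-zero}, remain valid under our local assumptions, see
\cite[Section~10]{BB18} and \cite[Section~3]{BB26}.

\medskip
\noindent(P1) The space $X$ is locally connected, and the Poincar\'e
inequality holds within every ball. The capacity $\Cp$ is outer and countably
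subadditive. A relatively closed set of capacity zero has measure zero and does
not separate a connected open set. If $g_u=0$ a.e.\ in a connected open set, then
$u$ is constant q.e.\ there. Also $g_u=g_v$ a.e.\ in $\{u=v\}$, so
$g_u=0$ a.e.\ in any countable set.

\smallskip
\noindent(P2) The pointwise limit of a bounded sequence in $\Np(V)$ lies in
$\Np(V)$. A sequence converging in $\Np(X)$ has a subsequence converging q.e.

\smallskip
\noindent(P3) Let $V$ be bounded and open, $\Cp(X\setm V)>0$ and
$f\in\Nploc(X)$. There is a unique function $H_Vf$ which is $p$-harmonic in $V$
and satisfies $H_Vf-f\in\Np_0(V)$. It minimizes the energy in
$f+\Np_0(V)$. If $f\le h$ on $\bdy V$, then $H_Vf\le H_Vh$ in $V$ (the comparison
principle). For q.e.\ $y\in\bdy V$ we have $\lim_{V\ni x\to y}H_Vf(x)=f(y)$ for
all Lipschitz $f$ (the Kellogg property).

\smallskip
\noindent(P4) Quasiharmonic functions obey the strong maximum principle.
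A uniformly bounded sequence of $p$-harmonic functions has a subsequence converging
locally uniformly to a $p$-harmonic function.

\medskip

Newtonian functions are absolutely continuous on $p$-almost every curve. This
gives the usual chain rule, as an inequality for upper gradients. Together with the
convexity of $t^p$ it yields, for $0\le\eta\le1$ and $a\in\R$,
\begin{equation}\label{eq-cacc}
 g_{(1-\eta^p)u+\eta^pa}^p\le(1-\eta^p)g_u^p+p^p|u-a|^pg_\eta^p .
\end{equation}
Absolute continuity also shows that $f\chi_V\in\Np_0(V)$ if $f\in\Np(X)$
vanishes on $\bdy V$. In particular we can \emph{glue} test functions: if
$\phi_1,\phi_2\in\TT$ agree on $S$, then the function equal to $\phi_1$ in $G$
and to $\phi_2$ elsewhere belongs to $\TT$.

Finally, we fix open sets $\Om_1\subset\Om_2\subset\dots$ with
$\Om_k\Subset\Om$ and $\bigcup_k\Om_k=\Om$.

\section{The set $S$ and fluxes; Theorem~\ref{thm-main}}\label{sect-flux}

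\emph{In Sections~\ref{sect-flux}--\ref{sect-Liou} we assume that $\Cp(E)>0$.
Then $S\ne\emptyset$, since $E^*$ is nonempty and contains no component of $\Om$.
If $\Cp(E)=0$, then $S=D=\emptyset$, and Theorems~\ref{thm-main}
and~\ref{thm-cap} reduce to Theorem~\ref{thm-zero}.}

\begin{lem}\label{lem-pos}
If $s\in S$ and $r>0$, then $\Cp(S\cap B(s,r))>0$. In particular, isolated
points of $S$ have positive capacity.
\end{lem}

\begin{proof}
Let $W\subset\Om\cap B(s,r)$ be a connected open neighbourhood of $s$, and
suppose that $\Cp(S\cap W)=0$. Then $W\setm S$ is connected. It is the disjoint
union of the open sets $W\cap G\ne\emptyset$ and $W\cap D$, so
$W\cap D=\emptyset$. Hence $\Cp(E\cap W)=0$, contradicting $s\in E^*$.
\end{proof}

The next proof adapts the alternating boundary data in \cite[Lemma~3.4]{AB21}.

\begin{lem}\label{lem-discrete}
If $S$ has an accumulation point $x_0\in\Om$, then some bounded $p$-harmonic
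function in $G$ has no limit at $x_0$.
\end{lem}

\begin{proof}
Choose $s_j\in S$ tending to $x_0$ and pairwise disjoint balls
$B_j=B(s_j,r_j)\Subset\Om$ with $r_j\to0$. Let $0\le f_j\le1$ be Lipschitz,
with $f_j=1$ on $\frac12B_j$ and $f_j=0$ outside $B_j$. Put
$b_j=H_{G\cap B_j}f_j$. By Lemma~\ref{lem-pos} and the Kellogg property, $b_j$
tends to $1$ within $G$ at some point of $S\cap\frac12B_j$.

Let $u_k=H_{G\cap\Om_k}(f_2+f_4+\dots+f_{2k})$, so that $0\le u_k\le1$. Fix $j$
and let $k$ be large. On $\bdy(G\cap B_j)\subset\bdy B_j\cup(S\cap B_j)$ we have
$u_k\ge f_j$ if $j$ is even, and $1-u_k\ge f_j$ if $j$ is odd. By comparison,
$u_k\ge b_j$ and $1-u_k\ge b_j$, respectively, in $G\cap B_j$. A subsequence of
$u_k$ converges to a $p$-harmonic function $u$ in $G$ obeying the same
inequalities. Thus $u$ has upper limit $1$ and lower limit $0$ at $x_0$.
\end{proof}

\emph{For the remaining lemmas in this section, $S$ is locally finite and
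$A\in\{G,D\}$.} Note that $\Om\cap\bdy A\subset S$.

\begin{lem}\label{lem-energy}
Let $u\in\HH(A)$ and $s\in S$. Then $(u-u(s))\chi_A\in\Np(B)$ for some ball $B\ni s$.
\end{lem}

\begin{proof}
Assume that $u(s)=0$. Choose $B=B(s,r)$ with $2B\Subset\Om$ and $2B\cap S=\{s\}$,
and a Lipschitz function $0\le\eta\le1$ with compact support in $2B$ and $\eta=1$ on $B$.
For $\eps>0$, the function $u_\eps=(u-\eps)_+\chi_A$ vanishes near $s$, so
$-\eta^pu_\eps$ has compact support in $A$. Testing with it and using
\eqref{eq-cacc} with $a=\eps$, we get
\[
 \int_Bg_{u_\eps}^p\,d\mu\le p^p\sup|u|^p\int_{2B}g_\eta^p\,d\mu .
\]
By (P2), $u_+\chi_A\in\Np(B)$. The same argument applies to $-u$.
\end{proof}

Thus each $u\in\HH(A)$ extends to a function in $\Nploc(\Om)$ with the same
bounds: outside $A$, use a locally Lipschitz function which equals $u(s)$ near
each $s\in S$. We use such extensions without further comment. In particular,
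$I_A(u,\phi)$ is finite and convex in $\phi\in\TT$, and
\begin{equation}\label{eq-I0}
 I_A(u,\phi)\ge0\quad\text{if }\phi=0\text{ on }S,
\end{equation}
because then $\phi\chi_A\in\Np_0(A)$.

\begin{lem}\label{lem-flux}
\begin{enumerate}
\item\label{f-a} Every $u\in\HH(A)$ has a flux. If $0\le u\le1$, then each flux
$F$ of $u$ satisfies $|F(s)|\le(2p)^p\ka_A(s)$ for all $s\in S$.
\item\label{f-b} Let $u\in\HH(G)$ and $v\in\HH(D)$ agree on $S$, and let $U$ be
their common extension to $\Om$. Then $U$ is $p$-harmonic if and only if $u$ has
a flux $F$ such that $-F$ is a flux of $v$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{f-a}) For finitely supported $a:S\to\R$, put
\[
 \Phi_u(a)=\inf\{I_A(u,\phi):\phi\in\TT,\ \phi|_S=a\}<\infty .
\]
By convexity and \eqref{eq-I0}, $\Phi_u(0)=0$ and $\Phi_u(a)+\Phi_u(-a)\ge0$.
So $\Phi_u$ is a real-valued convex function. By the Hahn--Banach theorem it has
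a linear minorant $a\mapsto p\sum_sF(s)a(s)$, and such $F$ are exactly the fluxes.

Now let $0\le u\le1$, and let $\z$ be admissible for $s$. Taking
$\phi=\z^p(2-u)$ in \eqref{eq-flux} and using \eqref{eq-cacc} with $a=2$ gives
\[
 pF(s)(2-u(s))\le(2p)^p\int_Ag_\z^p\,d\mu .
\]
Hence $F(s)\le(2p)^p\ka_A(s)$. Since $-F$ is a flux of $1-u$, the same bound
holds for $-F(s)$.

(\ref{f-b}) The function $U$ is continuous, and $U\in\Nploc(\Om)$ by
Lemma~\ref{lem-energy}. As $S$ is countable, $U$ is $p$-harmonic if and only if
$I_G(u,\phi)+I_D(v,\phi)\ge0$ for all $\phi\in\TT$. By gluing, this is equivalent
to $\Phi_u+\Phi_v\ge0$, which certainly holds if $u$ and $v$ have opposite fluxes.

Conversely, if $\Phi_u+\Phi_v\ge0$, then
$\Psi(a)=\inf_b(\Phi_u(a+b)+\Phi_v(b))$ is convex with $\Psi(0)=0$, and hence
real-valued. Let $\ell$ be a linear minorant of $\Psi$. Then
$\ell(a)\le\Phi_u(a)$ and $-\ell(a)\le\Psi(-a)\le\Phi_v(a)$, so $\ell$ provides
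opposite fluxes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $E$ be removable. Extensions are continuous, so (\ref{m-b}) holds, and
Lemma~\ref{lem-discrete} gives (\ref{m-a}). If $U$ extends $u\in\HH(G)$, then
$v=U|_{D\cup S}$ is as required in (\ref{m-c}), by Lemma~\ref{lem-flux}\,(\ref{f-b}).
Conversely, by (\ref{m-a}) and (\ref{m-b}), every bounded $p$-harmonic function in
$G$ extends to an element of $\HH(G)$. By (\ref{m-c}) and
Lemma~\ref{lem-flux}\,(\ref{f-b}), it has a bounded $p$-harmonic extension to $\Om$.
\end{proof}

\section{The capacity condition; Theorem~\ref{thm-cap}}\label{sect-cap}

\emph{Until the proof of Theorem~\ref{thm-cap}, we assume that $S$ is locally
finite and that $A\in\{G,D\}$.}

\medskip

The main task is to find a \emph{single} bounded $p$-harmonic function whose flux
is comparable to $\ka_A(s)$ at \emph{every} $s\in S$. As the problem is nonlinear,
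we cannot add functions that work at different points. Instead we choose
boundary values in $\{0,1\}$ which maximize the energy. The same device, a maximal
cut followed by compactness, produces unfriendly partitions of locally finite
graphs, cf.\ \cite{AMP}.

For $a:S\to\R$, let $u_k^a=H_{A\cap\Om_k}f$, where $f$ is Lipschitz, $f=a$ on the
finite set $S\cap\Om_k$, and $f=0$ outside $\Om_k$. If $0\le a\le1$ we take
$0\le f\le1$, so that $0\le u_k^a\le1$. By (P3), $u_k^a$ attains the minimum
\[
 e_k(a)=\min\biggl\{\int_Ag_w^p\,d\mu:w\in\Np_0(\Om_k),\ w=a\text{ on }S\cap\Om_k\biggr\},
\]
which is a convex function of $a$.

\begin{lem}\label{lem-cpt}
Let $a_k:S\to\{0,1\}$. Then a subsequence of $u_k^{a_k}$ converges locally uniformly
on $A\cup S$ to some $u\in\HH(A)$, with $0\le u\le1$ and $u(S)\subset\{0,1\}$.
\end{lem}

\begin{proof}
By (P4) and a diagonal argument, we may assume that $u_k:=u_k^{a_k}$ converges
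pointwise on $S$ and locally uniformly in $A$. It remains to prove equicontinuity
at each $s\in S$. Take $B=B(s,r)$ with $2B\Subset\Om$ and $2B\cap S=\{s\}$, and let
$b=H_{B\setm\{s\}}(d(\,\cdot\,,s)/r)$. Since $\Cp(\{s\})>0$, the Kellogg property
shows that $b$ tends to $0$ at $s$. By comparison, $|u_k-u_k(s)|\le b$ in $A\cap B$
for large $k$.
\end{proof}

The energy defined by upper gradients need not be differentiable or uniformly
convex. Nevertheless, $e_k$ is quantitatively convex in each variable.

\begin{lem}\label{lem-convex}
Let $s\in S\cap\Om_k$ and $a:S\to[0,1]$. Write $e(\tau)$ for the value of $e_k$
when $a(s)$ is replaced by $\tau$. Then, with $c_1>0$ depending only on $p$,
\[
 \tfrac12(e(0)+e(1))-e(\tfrac12)\ge c_1\ka_A(s).
\]
\end{lem}

\begin{proof}
Let $0\le u_0\le u_1\le1$ be the minimizers for $\tau=0$ and $\tau=1$, ordered by
the comparison principle. Put $g_i=g_{u_i}$ and
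\[
 \eta=u_1-u_0,\quad m=\frac{u_0+u_1}2,\quad g=\frac{g_0+g_1}2,\quad
 \theta=\frac{|g_1-g_0|}{g_0+g_1}\in[0,1],
\]
with $\theta=0$ where $g=0$. Choose $\delta=\delta(p)\in(0,\frac14]$ so small that
\begin{equation}\label{eq-delta}
 (1+2\delta t^2)^p\le\tfrac12\bigl((1+t)^p+(1-t)^p\bigr)\quad\text{for }0\le t\le1 .
\end{equation}
The function
\[
 w=m-\delta\eta^2(m-\tfrac12)
\]
equals $\frac12$ at $s$ and equals $u_0$ where $\eta=0$. It is thus a competitor for
$e(\frac12)$. Its partial derivatives with respect to $u_0$ and $u_1$ are
$\frac12(1-\delta\eta^2)\pm2\delta\eta(m-\frac12)$, and both are nonnegative. The chain
rule and the inequality $2\eta\theta\le\frac12\eta^2+2\theta^2$ give
\[
 g_w\le(1-\delta\eta^2)g+\delta\eta|g_1-g_0|
 \le g\bigl(1+2\delta\theta^2-\tfrac12\delta\eta^2\bigr).
\]
Since $(x-y)^p\le x^p-y$ when $0\le y\le1\le x$, it follows from \eqref{eq-delta} that
\[
 g_w^p\le\tfrac12(g_0^p+g_1^p)-\tfrac12\delta\eta^2g^p .
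\]
Finally, $\z=\eta^{1+2/p}$ is admissible for $s$, and $g_\z^p\le6^p\eta^2g^p$.
Integrating over $A$ proves the lemma with $c_1=\delta/(2\cdot6^p)$.
\end{proof}

\begin{prop}\label{prop-key}
There are $c=c(p)>0$ and $u\in\HH(A)$, with $0\le u\le1$ and $u(S)\subset\{0,1\}$,
such that
\begin{equation}\label{eq-key}
 ct\ka_A(s)\le\int_{A\cap\{|u-u(s)|<t\z\}}g_u^p\,d\mu+t^p\int_Ag_\z^p\,d\mu
\end{equation}
whenever $s\in S$, $t>0$ and $\z$ is admissible for $s$. Moreover, every flux $F$
of $u$ satisfies $|F(s)|\ge c\ka_A(s)/p$ for all $s\in S$.
\end{prop}

\begin{proof}
Let $a_k$ maximize $e_k$ among all functions $S\to\{0,1\}$. Pass to a subsequence
along which $u_k:=u_k^{a_k}\to u$ as in Lemma~\ref{lem-cpt}. Fix $s$, $t$ and $\z$.
We treat the case $u(s)=0$. The other case is symmetric, with $1-u_k$ and $1-u$ in
place of $u_k$ and $u$.

For large $k$ we have $a_k(s)=0$. In the notation of Lemma~\ref{lem-convex}, with
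$a=a_k$, maximality gives $e(0)\ge e(1)$. Hence $e(0)-e(\frac12)\ge c_1\ka_A(s)$,
and by convexity
\begin{equation}\label{eq-slope}
 e(-\tau)-e(0)\ge2c_1\tau\ka_A(s)\quad\text{for }\tau>0 .
\end{equation}

Choose an open set $V$ with $\supp\z\subset V\Subset\Om$. Let $\eps_k$ be the supremum
of $|u_k-u|$ over $(A\cup S)\cap V$, so that $\eps_k\to0$. Let $0\le\xi\le1$ be
Lipschitz, with support in $V$ and $\xi=1$ on $\supp\z$, and set
\[
 \phi_k=\xi\,(u_k-2u+t\z-\eps_k)_+\in\TT .
\]
On $A\cup S$ we have $0\le\phi_k\le(t\z-u)_+$. In particular $\phi_k=0$ on
$S\setm\{s\}$, while $\phi_k(s)=t-\eps_k>0$ for large $k$. So $u_k-\phi_k$ is a
competitor for $e(\eps_k-t)$ when $k$ is large. It equals $2u-t\z+\eps_k$ in
$A\cap\{\phi_k>0\}$. Thus \eqref{eq-slope} yields
\[
 2c_1(t-\eps_k)\ka_A(s)\le\int_{A\cap\{u<t\z\}}(2g_u+tg_\z)^p\,d\mu .
\]
Letting $k\to\infty$ gives \eqref{eq-key} with $c=2c_1/3^p$.

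If $F$ is a flux of $u$, then \eqref{eq-flux} with $\phi=(t\z-u)_+$ shows that
\[
 \int_{A\cap\{u<t\z\}}g_u^p\,d\mu\le pt|F(s)|+t^p\int_Ag_\z^p\,d\mu .
\]
Insert this in \eqref{eq-key}, divide by $t$ and let $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cap}]
\emph{Necessity.} Assume that every bounded $p$-harmonic function in $G$ has a bounded
quasiharmonic extension. Conditions (\ref{m-a}) and (\ref{m-b}) follow from
Lemma~\ref{lem-discrete} and continuity. Let $u$ be given by
Proposition~\ref{prop-key} with $A=G$, and let $U$ be a $Q$-quasiharmonic extension
of $u$. Choose $N$ with $|U|\le N$ and $|1-U|\le N$.

Fix $s\in S$. After possibly replacing $u$ and $U$ by $1-u$ and $1-U$, we have $u(s)=0$.
Let $\z$ be admissible for $s$ and let $t>0$. The functions
\[
 \phi_1=(t\z-U_+)_+\quad\text{and}\quad\phi_2=(t\z-N(1-\z)-U)_+
\]
belong to $\TT$. Both equal $t$ at $s$ and vanish on $S\setm\{s\}$. Testing
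\eqref{eq-qmin} with $\phi_1$ in $G$, glued to $\phi_2$, we get
\[
 \int_{G\cap\{u<t\z\}}g_u^p\,d\mu
 \le Qt^p\int_Gg_\z^p\,d\mu+Q(N+t)^p\int_Dg_\z^p\,d\mu .
\]
By gluing, $\z$ can be taken almost optimal for $\ka_G(s)$ and $\ka_D(s)$ at the same
time. Together with \eqref{eq-key}, this gives
\[
 ct\ka_G(s)\le(Q+1)t^p\ka_G(s)+Q(N+t)^p\ka_D(s).
\]
The choice $(Q+1)t^{p-1}=c/2$ proves \eqref{eq-cap}, with $C$ depending only on $p$,
$Q$ and $N$.

\emph{Sufficiency.} No component of $D$ is a component of $\Om$, so each has exactly
one boundary point in $\Om$. Let $D_s$ be the union of the components attached to
$s\in S$. If $W\subset\Om$ is a connected open set with $W\cap S=\{s\}$, then $W$ meets
the boundary of each component of $D$ that it meets, so $W\cap D\subset D_s$. Hence the
sets $D_s\cup\{s\}$ partition $D\cup S$ into relatively open and closed sets.

Let $h\in\HH(D)$ be given by Proposition~\ref{prop-key} with $A=D$, and let $F'$ be a
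flux of $h$. Multiplying test functions by Lipschitz functions that separate the
pieces, we see that \eqref{eq-flux} holds on each piece:
\begin{equation}\label{eq-piece}
 \int_{D_s\cap\{\phi\ne0\}}(g_{h+\phi}^p-g_h^p)\,d\mu\ge pF'(s)\phi(s)
 \quad\text{for all }\phi\in\TT .
\end{equation}

Let $u\in\HH(G)$ with $0\le u\le1$, and let $F$ be a flux of $u$. By
Lemma~\ref{lem-flux}\,(\ref{f-a}), \eqref{eq-cap} and Proposition~\ref{prop-key},
$|F(s)|\le C'|F'(s)|$ with $C'$ independent of $s$. So there are uniformly bounded
numbers $\lambda_s$ with $J(\lambda_s)F'(s)=-F(s)$. Define
\[
 v=u(s)+\lambda_s(h-h(s))\quad\text{on }D_s\cup\{s\},\quad s\in S.
\]
Then $v\in\HH(D)$ and $v=u$ on $S$. By homogeneity, \eqref{eq-piece} holds with $v$ and
$J(\lambda_s)F'(s)$ in place of $h$ and $F'(s)$. Summing over $s$ shows that $-F$ is
a flux of $v$. This verifies condition (\ref{m-c}) in Theorem~\ref{thm-main}, since a
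general $u\in\HH(G)$ reduces to the case $0\le u\le1$ by an affine change of values.
\end{proof}

\section{Removability and the Liouville theorem; Theorem~\ref{thm-Liou}}\label{sect-Liou}

\begin{proof}[Proof of Theorem~\ref{thm-Liou}]
The implications (\ref{l-c}) $\Rightarrow$ (\ref{l-a}) $\Rightarrow$ (\ref{l-b}) are trivial.

(\ref{l-b}) $\Rightarrow$ (\ref{l-d}) The limits exist by continuity, and $S$ is locally
finite by Lemma~\ref{lem-discrete}. Suppose that $\Om$ has no local cut point. Then each
$s\in S$ has a connected punctured neighbourhood in $G\cup D$ which meets $G$, and
hence lies in $G$. So $D$ has no boundary point in $\Om$, i.e.\ $D=\emptyset$. Under
either assumption we thus have $D\Subset\Om$. Consequently, all extensions in
(\ref{l-b}) are bounded, and \eqref{eq-cap} holds by Theorem~\ref{thm-cap}.

Fix $s\in S$ and let $\Om'$ be the component of $\Om$ containing $s$. By
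Lemma~\ref{lem-cpt}, there is $u\in\HH(G)$ with $u\ge0$, $u(s)=0$ and $u=1$ on
$S\setm\{s\}$. Let $U$ be a quasiharmonic extension of $u$. Each component of $D$ has compact
closure and nonempty boundary contained in $S$, so $U\ge0$ in $D$ by the maximum principle.
Thus $U$ attains its minimum at $s$, and $U\equiv0$ in $\Om'$. This shows that
$S\cap\Om'=\{s\}$.

A cutoff function in $\Om'$ equal to $1$ on the compact set
$(\overline D\cap\Om')\cup\{s\}$ shows that $\ka_D(s)=0$. Then $\ka_G(s)=0$ by
\eqref{eq-cap}. By gluing and multiplying by $\chi_{\Om'}$, we find $\z_j\in\TT$ with
$0\le\z_j\le1$, $\z_j(s)=1$, $\z_j=0$ outside $\Om'$ and $\int_Xg_{\z_j}^p\,d\mu\to0$.
By the Poincar\'e inequality, a subsequence converges to a constant $\alpha$ in
$L^p_{\rm loc}(X)$. So $\xi(\z_j-\alpha)\to0$ in $\Np(X)$ for every compactly supported
Lipschitz function $\xi$, and a further subsequence converges to $\alpha$ q.e.
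As $\Cp(\{s\})>0$, we have $\alpha=1$. Therefore $\Cp(X\setm\Om')=0$, whence $\Om=\Om'$
and $S=\{s\}$. If $\xi=1$ on a compact set $K$, then the functions $\z_j+\xi(1-\z_j)$
equal $1$ on $K$ and their energies tend to $0$. So $X$ is $p$-parabolic.

(\ref{l-d}) $\Rightarrow$ (\ref{l-c}) (Compare \cite[Theorem~1.10]{BB26}.) Choose
compactly supported $0\le\psi_j\le1$ with $\psi_j=1$ on $B(s,j)$ and
$\int_Xg_{\psi_j}^p\,d\mu\to0$. Choose also $0\le\xi_j\le1$ with $\xi_j=1$ in a
neighbourhood of $X\setm\Om$ and $\|\xi_j\|_{\Np(X)}<2^{-j}$. Then
$\z_j=\psi_j(1-\xi_j)\in\TT$ tends to $1$ a.e., and $\int_Xg_{\z_j}^p\,d\mu\to0$.

Let $u$ be $Q$-quasiharmonic in $G$, with $|u|\le1$ and limit $0$ at $s$. For $\eps>0$,
the function $-(u-\eps-(1-\z_j))_+\chi_G$ has compact support in $G$. Testing with it gives
\[
 \int_{G\cap\{u>\eps+1-\z_j\}}g_u^p\,d\mu\le Q\int_Xg_{\z_j}^p\,d\mu\to0 .
\]
By Fatou's lemma, $g_u=0$ a.e.\ in $\{u>\eps\}$. The same holds for $-u$, so $g_u=0$
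a.e.\ and $u$ is locally constant. Since $\Om$ is connected by (P1), each component of $G$
has $s$ as a boundary point. Hence $u\equiv0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-mfld}]
There are no local cut points. If $E$ is removable and $\Cp(E)>0$, then
Theorem~\ref{thm-Liou} and its proof give $E^*=S=\{s\}$, along with the other conditions.
For the converse, Theorem~\ref{thm-zero} reduces the problem to $E=\{s\}$. By
\cite[Corollary~1.5]{BB26}, which is the present corollary for compact sets, this point is removable.
\end{proof}

\section{Metric graphs; Theorem~\ref{thm-ex}}\label{sect-ex}

Consider a locally finite metric graph with the measure $w_e\,dx$ on the edge $e$,
where $w_e>0$ is constant. A continuous function is $p$-harmonic if and only if it is
affine on the edges and satisfies the Kirchhoff condition
\begin{equation}\label{eq-Kirch}
 \sum_{e\ni x}w_eJ(\bdy_eu(x))=0
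\end{equation}
at each vertex $x$, where $\bdy_e$ is the derivative from $x$ into $e$.

Theorem~\ref{thm-ex} is an instability result for a Liouville property. For harmonic
functions on infinite graphs and manifolds, such instability was discovered by
Lyons~\cite{Lyons}, see also Benjamini~\cite{Benj}. Here we need it at a point of a
compact space which satisfies global doubling and Poincar\'e conditions.

\begin{proof}[Proof of Theorem~\ref{thm-ex}]
\emph{The space.} For $i,j\ge1$, let
\[
 r_i=2^{-i^2},\qquad m_j=\lceil\log_2j\rceil+2,\qquad N_1=1,\qquad N_{j+1}=N_j+m_j .
\]
At level $i$ we place vertices $b_i$ and $c_i$, and also a vertex $a_i$ if $i$ is not one
of the $N_j$. All edges go from some level $i$ down to level $i+1$ and have length $r_i$.
The \emph{ordinary} edges are $b_ib_{i+1}$, $c_ic_{i+1}$ and $a_ib_{i+1}$. The
\emph{special} edges are those of the paths
\[
 b_{N_j},\ a_{N_j+1},\ \dots,\ a_{N_{j+1}-1},\ c_{N_{j+1}},\qquad j=1,2,\dots.
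\]
Thus $b_{N_j}$ and $a_i$ have two downward edges, one special and one leading to the next
vertex $b$. Every other vertex has one downward edge. No vertex has more than two upward edges.

Let $X$ be the completion of this graph in its path metric, with the length measure
$\mu$. Any two points at or below level $i$ can be joined by two descending paths, each of length
at most $\sum_{l\ge i}r_l$. Hence the completion adds a single point $x_0$, and $X$ is
compact and geodesic. The function $d(\,\cdot\,,x_0)$ has slope $\pm1$ on each edge and
takes each value at most four times. So $r\le\mu(B(x,r))\le8r$ for
$r\le\frac12\operatorname{diam}X$. Integration along geodesics gives
$|u(x)-u(y)|\le\int_{2B}g\,d\mu$ for $x,y\in B$ and every upper gradient $g$ of $u$.
This yields the $1$-Poincar\'e inequality.

For $0<w\le1$, let $\mu_w$ have density $w$ on the special edges and $1$ on the others. Put
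\[
 \theta=\frac{w^{1/(p-1)}}{1+w^{1/(p-1)}}\le\frac12\quad\text{and}\quad q_j=\theta^{m_j}.
\]
Then $\sum_jq_j=\infty$ if $w=1$, and $\sum_jq_j<\infty$ if $w<1$.

\emph{A recursion.} Let $0\le u\le1$ be $p$-harmonic with respect to $\mu_w$ above level
$N_k$, and continuous down to that level. Let $x$ be a vertex at a level $i$ with
$2\le i<N_k$. Denote by $Pu(x)$ the zero of the decreasing function
$\tau\mapsto\sum_ew_eJ(u(y_e)-\tau)$, where $e=xy_e$ runs over the downward edges from $x$.
Explicitly, $Pu(x)=u(y_e)$ if there is only one such edge, and otherwise
\[
 Pu(x)=\theta u(y)+(1-\theta)u(b_{i+1}),\quad\text{where $xy$ is the special edge.}
\]
By \eqref{eq-Kirch}, $|\sum_ew_eJ(u(y_e)-u(x))|\le2(r_i/r_{i-1})^{p-1}$. Moreover,
$|J(\sigma)-J(\tau)|\ge c|\sigma-\tau|^{\max\{1,p-1\}}$ on $[-1,1]$. Therefore
\[
 |u(x)-Pu(x)|\le\eps_i:=C(r_i/r_{i-1})^{\min\{1,p-1\}},
\]
where $C$ depends only on $p$ and $w$. Note that $\sum_i\eps_i<\infty$.

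Let $\beta_j=u(b_{N_j})$, $\gamma_j=u(c_{N_j})$ and
$\delta_j=\sum_{N_j\le i<N_{j+1}}\eps_i$. As $P$ forms convex combinations, $m_j$
iterations give, for $2\le j<k$,
\[
 |\gamma_j-\gamma_{j+1}|\le\delta_j\quad\text{and}\quad
 |\beta_j-(1-q_j)\beta_{j+1}-q_j\gamma_{j+1}|\le\delta_j .
\]
So $d_j=\beta_j-\gamma_j$ satisfies $|d_j-(1-q_j)d_{j+1}|\le2\delta_j$, and hence
\begin{equation}\label{eq-rec}
 \biggl|d_j-d_k\prod_{l=j}^{k-1}(1-q_l)\biggr|\le2\sum_{l=j}^\infty\delta_l .
\end{equation}

\emph{Case}~1. $w=1$. Let $0\le u\le1$ be $p$-harmonic in $X\setm\{x_0\}$. Letting
$k\to\infty$ in \eqref{eq-rec} shows that $d_j\to0$. Also $\gamma_j$ converges. By the
maximum principle between the levels $N_j$ and $N_{j+1}$, the function $u$ has a limit at
$x_0$. Its continuous extension to the compact space $X$ attains its maximum or its minimum
in the connected set $X\setm\{x_0\}$. So $u$ is constant, which proves (a).

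\emph{Case}~2. $w=1/Q<1$. Fix $j\ge2$ so large that
$\prod_{l\ge j}(1-q_l)-2\sum_{l\ge j}\delta_l>\frac12$. For $k>j$, solve the Dirichlet
problem above level $N_k$ with the values $1$ at $b_{N_k}$ and $0$ at $c_{N_k}$. By
\eqref{eq-rec}, each solution has $d_j>\frac12$. A subsequence therefore converges to a
bounded nonconstant function $u$ in $X\setm\{x_0\}$ which is $p$-harmonic with respect to
$\mu_w$. Since $\mu/Q\le\mu_w\le\mu$, it is $Q$-quasiharmonic with respect to $\mu$. All
quasiharmonic functions on the compact space $X$ are constant, so (b) and (c) follow.
\end{proof}

The next example shows that \eqref{eq-cap} cannot replace the flux condition in general.

\begin{example}\label{ex-cycle}
Join each of two vertices $s_1,s_2$ to each of two vertices $a_1,a_2$ by a unit edge, and
attach a pendant unit edge to each of these four vertices. Give the edge $s_1a_1$ the
weight $w>0$ and all other edges the weight $1$. Let $\Om$ be this graph without its four
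free endpoints. Let $G$ be the union of the open pendant edges at $s_1$ and $s_2$, and
$E=\Om\setm G$. Then $S=\{s_1,s_2\}$. Conditions (\ref{m-a}) and (\ref{m-b}) in
Theorem~\ref{thm-main}, as well as \eqref{eq-cap}, hold for every $w$. We claim that $E$ is
removable for bounded $p$-harmonic functions if and only if $w\ne1$.

A $p$-harmonic function in $G$ has arbitrary values $f_i$ and arbitrary slopes at $s_i$.
An extension is determined by its values $x_j$ at $a_j$, since \eqref{eq-Kirch} at $a_j$
only fixes the slope on the pendant edge there. Thus $E$ is removable exactly when
\[
 wJ(x_1-f_1)+J(x_2-f_1)=y_1,\qquad J(x_1-f_2)+J(x_2-f_2)=y_2
\]
is solvable for all $f,y\in\R^2$. For $w=1$ there is no solution if $f=0$ and $y_1\ne y_2$.
For $w\ne1$, the left-hand sides are of the form $M\xi+o(|\xi|)$ as $|\xi|\to\infty$, where
$\xi=(J(x_1),J(x_2))$ and $M$ is an invertible matrix. Brouwer's fixed point theorem then
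provides a solution.
\end{example}

Finally, Theorem~\ref{thm-cap} has no counterpart with a fixed $Q>1$, even on unweighted
$\R$. The following example also shows that the increase of $Q$ in
\cite[Example~4.3]{AB21} is unavoidable, a point left open there. For a related
phenomenon for $A_p$ weights, see \cite[Section~1.2]{SZ}.

\begin{example}\label{ex-line}
Let $\Om=(-1,1)$ and $E=(-1,0]$, which satisfy the conditions in Theorem~\ref{thm-cap}.
Let $u(x)=x^2$ on $(0,1)$ and $Q=2^p/(p+1)$. On $(a,b)\subset(0,1)$, the ratio between the
energies of $u$ and of its affine interpolant is
$\frac12\int_{-1}^1(1+\lambda\tau)^p\,d\tau$, where $\lambda=(b-a)/(b+a)\le1$. This is at
most $Q$, so $u$ is $Q$-quasiharmonic.

Suppose that $U$ is a $Q$-quasiharmonic extension to $\Om$, and put
$\sigma=-U(-\eps)/\eps$. Then $\eps\sigma\to0$ as $\eps\to0$. Fix $0<x<1$. Comparing $U$
with its affine interpolant on $(-\eps,x)$ gives
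\[
 Qx^{p+1}+\eps|\sigma|^p\le Q|x^2+\eps\sigma|^p(x+\eps)^{1-p}.
\]
Expanding the right-hand side, we get
\[
 |\sigma|^p+Q(p-1)x^p\le Qp\sigma x^{p-1}+o(1+|\sigma|)\quad\text{as }\eps\to0 .
\]
So $\sigma$ stays bounded, and any cluster value $\sigma_0$ satisfies
$|\sigma_0|^p+Q(p-1)x^p\le Qp\sigma_0x^{p-1}$ for all $0<x<1$. Letting $x\to0$ forces
$\sigma_0=0$, and then the inequality fails for every $x$.
\end{example}

\section{Superharmonic functions; Theorem~\ref{thm-super}}\label{sect-super}

\begin{proof}[Proof of Theorem~\ref{thm-super}]
By Theorem~\ref{thm-zero}, only the first statement needs proof. We shall construct a
superharmonic function $0\le u\le1$ in $G$ with infinite energy near a point $s\in S$.
Take $B=B(s,r)\Subset\Om$ and put $V=G\cap3B$ and
\[
 f(x)=\min\{1,\dist(x,X\setm G)+\dist(x,B)/r\}.
\]
Then $f>0$ in $G$, $f=0$ in $B\setm G$, and $f=1$ outside $2B$. Let $v$ solve the obstacle
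problem in $V$ with obstacle and boundary values $f$, and set $v=f$ outside $V$. Then
$v\in\Nploc(X)$, $f\le v\le1$, and $v$ is a continuous superminimizer in $V$, see
\cite[Chapters~7 and~8]{BBbook}.

In fact, $v$ is a continuous superminimizer in $G$. To see this, note that $v=1$ outside $2B$.
If $\phi\ge0$ has compact support in $G$, then $\min\{v+\phi,1\}-v$ has compact support
in $V$, and the truncation does not increase the energy.

We claim that
\begin{equation}\label{eq-blow}
 t^{-p}\int_{B\cap\{v<t\}}g_v^p\,d\mu\to\infty\quad\text{as }t\to0 .
\end{equation}
If not, the functions $\min\{v/t,1\}$ are bounded in $\Np(B)$ along a sequence $t\to0$. They
converge to $\chi_G$ everywhere in $B$, so $\chi_G\in\Np(B)$ by (P2). As it takes only two
values, $g_{\chi_G}=0$ a.e. Thus $\chi_G$ is constant q.e.\ in the component $W$ of $B$
containing $s$. This is impossible, since both $W\cap G$ and $W\cap E^*$ have positive capacity.

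Choose $t_j\searrow0$ so that the expression in \eqref{eq-blow} exceeds $4^{jp}$ for $t=t_j$. Let
\[
 u=\Psi\circ v,\quad\text{where }\Psi(\tau)=\sum_{j=1}^\infty2^{-j}\min\{\tau/t_j,1\}.
\]
On each interval $[\tau_0,1]$ with $\tau_0>0$, the function $\Psi$ is the minimum of finitely
many nondecreasing affine functions. Since $v$ is positive and continuous in $G$, it follows
that $u$ is a continuous superminimizer in every open $G'\Subset G$. Hence $u$ is superharmonic
in $G$, and $0\le u\le1$. Moreover, $g_u\ge2^{-j}t_j^{-1}g_v$ a.e.\ in $G\cap\{v<t_j\}$, while
$g_v=0$ a.e.\ in $B\setm G$. So
\[
 \int_{B\cap G}g_u^p\,d\mu\ge2^{jp}\quad\text{for all }j .
\]

If $U$ were a quasisuperharmonic extension of $u|_{\Om\setm E}$ to $\Om$, then $\min\{U,1\}$
would belong to $\Np(B)$ and equal $u$ in $B\setm E$. Since $\mu(G\cap E)=0$, this
contradicts the last estimate.
\end{proof}

\end{document}
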